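\documentclass[11pt]{amsart}
\usepackage{amsmath,amssymb,amsthm}

\numberwithin{equation}{subsection}
\theoremstyle{plain}
\newtheorem{theorem}[equation]{Theorem}
\newtheorem{lemma}[equation]{Lemma}
\newtheorem{proposition}[equation]{Proposition}
\newtheorem{corollary}[equation]{Corollary}
\theoremstyle{definition}
\newtheorem{example}[equation]{Example}
\newtheorem{remark}[equation]{Remark}
\newtheorem{para}[equation]{}

\newcommand{\Z}{\mathbb Z}
\newcommand{\R}{\mathbb R}
\newcommand{\cV}{\mathcal V}
\newcommand{\cS}{\mathcal S}
\newcommand{\frX}{\mathfrak X}
\newcommand{\pr}{\mathrm{pr}}
\newcommand{\ts}{\tilde s}

\title[Short proofs in filtered lattice homology]
{Stability and structure theorems of filtered lattice homology: short proofs}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
Consider a normal surface singularity whose link $M$ is a rational homology sphere, together
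with the decorated link of a curve germ on it. N\'emethi attached to these data spectral
sequences converging to the lattice homology of $M$. He proved that their pages do not depend
on the plumbing graph, and he expressed the Poincar\'e series of $E^\infty$ and the Euler
characteristic series of $E^1$ through one-sided Jacobi theta series.

We give short, self-contained proofs of all three statements. The theta decomposition for $E^1$
becomes a closed formula. The argument for stability also proves the Filtered Reduction Theorem.
\end{abstract}

\maketitle

\section{Introduction}

\subsection{What is proved here?}
The lattice homology of a negative definite plumbed 3--manifold $M$ is the homology of a tower
of finite cubical complexes $\{S_n\}_n$ \cite{N08}. In \cite{N23} N\'emethi used a decorated
plumbed link $(L_C,b)$ in $M$ to filter each $S_n$. His main result on the resulting spectral
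sequences has three parts: their invariance, a structure theorem for $E^\infty$, and a structure
theorem for $E^1$ \cite[Prop.~1.3.4, Th.~1.3.12, Th.~1.3.13]{N23}. We prove all three, for every
graph, link and spin$^c$ structure, without using any earlier theorem about lattice homology.

\subsection{Earlier proofs, and what changes}\

\medskip
\noindent{\bf (I)} {\it Stability}

The complexes before and after a blow up are related by a coordinate projection. The proof in
\cite[\S4.4]{N23} rests on \cite[Prop.~7.3.5]{Nbook}, by whose proof this projection is a
quasi-fibration and a homotopy equivalence. The Reduction Theorem of L\'aszl\'o and N\'emethi
\cite{LN} is also obtained by studying the fibres of a projection, and there even their
non-emptiness is a substantial step. For the related Alexander filtration of knot lattice
homology, invariance is checked for the different types of blow ups in turn \cite{OSSz,J,NC}.

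We use preimages of \emph{closed cubes} instead of fibres. Such a preimage is non-empty by
definition. It is also the intersection of $S_n$ with a rectangle, and one lemma on shrinking
rectangles contracts it. No quasi-fibration is needed, and vertex and edge blow ups are treated
together. The same lemma gives the contractibility of $S_n$ for $n\gg0$ and the Reduction Theorem.
Its ingredients are known: pushing in a face of a rectangle is the Laufer type contraction of
\cite[\S3.2]{N08}, and the final summation is a standard use of the adjunction formula, found
e.g.\ in \cite[\S4.6]{AN}. What we add is their use, from both corners, over a closed cube.

\medskip
\noindent{\bf (II)} {\it The page $E^\infty$}

In \cite[\S6.1]{N23} the weight is minimized over half-spaces. One has to track the distance of
the minimizers from the boundary and prove that it stabilizes. We keep the translation used there,
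but we minimize over hyperplanes of the whole lattice. The translation then takes minimizers
exactly to minimizers, and the stabilization lemma is not needed. (Minima over hyperplanes appear
in \cite{N23} in a remark after the theorem, in a special case.)

\medskip
\noindent{\bf (III)} {\it The page $E^1$}

In \cite[\S7.2]{N23} one proves a support lemma, partitions the Lipman cone, and chooses
maximizing vertices of cubes uniformly on each part. We replace these steps by a product formula,
whose expansion is the required decomposition. It is proved by deleting an end vertex of the tree.
This induction is due to N\'emethi, who used it in \cite[\S2.3]{N11} for the alternating sum of the
weights $w$. Our observation is that it works equally well for the alternating sum of the powers
$Q^w$. The same rational function occurs in a formula of Nagy and N\'emethi for a differently
defined series, see Remark~\ref{rem:nagy}.

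\subsection{The statements}

\begin{para}\label{par:lattice}
Let $\Gamma$ be a negative definite plumbing tree of spheres, with vertex set $\cV$. Its lattice
$L$ has basis $\{E_i\}_{i\in\cV}$ and intersection form $(\,,\,)$. The dual lattice $L'\supset L$
has the basis $\{E_i^*\}_i$ with $(E_i^*,E_j)=-\delta_{ij}$. We write $[l']$ for the class of $l'$ in
$H=L'/L$. The $E_i$--coordinate of $x\in L\otimes\R$ is $x_i$, and $\leq$ compares these
coordinates. Let $\cS'=\sum_i\Z_{\geq0}E_i^*$ be the Lipman cone, and let $s_h$ be its smallest
element of class $h\in H$. Define $Z_K\in L'$ by $(Z_K,E_i)=E_i^2+2$, and put
\[
\chi(x)=-(x,x-Z_K)/2,\qquad k_h=-Z_K+2s_h,\qquad \chi_h(x)=-(x,x+k_h)/2 .
\]
For $J\subset\cV$ set $E_J=\sum_{j\in J}E_j$. For $l\in L$ and $I\subset\cV$, the closed cube $(l,I)$
has vertices $\{l+E_J\}_{J\subset I}$ and weight $w_h(l,I)=\max_{J\subset I}\chi_h(l+E_J)$. The space
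$S_n$ is the union of the cubes of weight $\leq n$ in the quadrant $\frX=(\R_{\geq0})^{\cV}$.
\end{para}

\begin{para}
A plumbed link with $n_i$ arrows on the vertex $i$ is recorded by $s=\sum_in_iE_i^*\in\cS'\setminus\{0\}$.
Set $\deg x=-(s,x)=\sum_in_ix_i$, and let $\frX_{-d}$ be the union of the cubes $(l,I)\subset\frX$
with $\deg l\geq d$. Equivalently,
\begin{equation}\label{eq:filt}
\frX_{-d}=\{x\in\frX\,:\,\textstyle\sum_in_i\lfloor x_i\rfloor\geq d\}.
\end{equation}
The filtration $\{S_n\cap\frX_{-d}\}_d$ gives a spectral sequence $(E^k_{-d,q})_n$ converging to
$H_*(S_n,\Z)$, with
\[
(E^1_{-d,q})_n=H_{-d+q}(S_n\cap\frX_{-d},\,S_n\cap\frX_{-d-1},\Z).
\]
The inclusions $S_n\subset S_{n+1}$ define the $U$--action. The Poincar\'e series are
\[
PE_{h,k}(T,Q,\hbar)=\sum_{d,q,n}\operatorname{rank}(E^k_{-d,q})_n\,T^dQ^n\hbar^{-d+q}
\qquad(1\leq k\leq\infty).
\]
A \emph{non-base point blow up} of $(\Gamma,s)$ is the blow up of a vertex or an edge of $\Gamma$ in
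which the numbers $n_i$ are kept and the new vertex gets no arrow. A decorated link $(M,L_C,b)$
corresponds to a class of pairs $(\Gamma,s)$ modulo these moves \cite[\S2.3]{N23}.
\end{para}

\begin{theorem}\label{th:A}
Let $(\Gamma_1,s_1)$ be a non-base point blow up of $(\Gamma,s)$, and fix $h\in H$. Forgetting the new
coordinate gives filtered homotopy equivalences $S_n(\Gamma_1)\to S_n(\Gamma)$, which commute with the
inclusions $S_n\subset S_{n+1}$. Hence all pages $E^k$, $1\leq k\leq\infty$, with their differentials
and $U$--action, depend only on $(M,L_C,b)$ and $h$.
\end{theorem}

Let $e=\gcd_i\{n_i\}$, so that $\deg L=e\Z$. Let $N$ be the least positive integer with
$\ts:=Ns\in L$, and define $p\in\Z_{>0}$ by $\deg\ts=ep$.

\begin{theorem}\label{th:B}
Let $d_0\in e\Z$ be sufficiently large, and let $n_0$ be the minimum of $\chi_h$ on $L\cap\frX_{-d_0}$.
There are $l_0,\dots,l_{p-1}\in L_{\geq0}$ such that $PE_{h,\infty}(T,Q,\hbar)$ differs in finitely
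many monomials from
\[
\frac{T^{d_0}}{1-Q}\Big[\,Q^{n_0}+(T^e-1)\sum_{q=0}^{p-1}T^{eq}Q^{\chi_h(l_q)}
\sum_{m\geq0}T^{emp}\,Q^{-(m\ts,\,m\ts+k_h+2l_q)/2}\,\Big].
\]
\end{theorem}

Choose any vertex $i_0$ as the root of $\Gamma$. For $i\neq i_0$ let $i^+$ be the neighbour of $i$ on
the path to $i_0$. For $I\subset\cV$ put
\[
r_I=\sum_{i\in I\setminus\{i_0\}}E^*_{i^+},\qquad k_I=-Z_K+2(r_I+E_I).
\]

\begin{theorem}\label{th:C}
As series with rational exponents and coefficients in $\Z[H]$,
\begin{multline*}
(1-Q)\sum_{h\in H}T^{-(s,s_h)}Q^{\chi(s_h)}\,PE_{h,1}(T,Q,-1)\,[h]\\
=\sum_{I\subset\cV}(-1)^{|I|}\,T^{-(s,r_I)}Q^{\chi(r_I+E_I)}
\sum_{A\in\cS'}T^{-(s,A)}Q^{-(A,A+k_I)/2}\,[r_I+A].
\end{multline*}
\end{theorem}

Since $\cS'\simeq(\Z_{\geq0})^{\cV}$, this is an explicit version of the decomposition whose existence
is proved in \cite[Th.~7.2.7]{N23}; see Remark~\ref{rem:form} for the exact indexing used there. We
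read that theorem as its proof gives it. The formula displayed in \cite[Th.~1.3.13]{N23} leaves out
the factor $1-Q$ and the dependence of the data on $I$, and it calls the exponents in front of the
theta series integers, while the proof produces rational numbers.

\section{Preliminaries. The weight function}

\subsection{Three identities}
We use two standard facts about the lattice \cite{N05}: all the coordinates of every $E_i^*$ are
positive, and the element $s_h$ of \ref{par:lattice} exists. By negative definiteness, $\chi$ and
$\chi_h$ have finite sublevel sets in $L'$. In particular each $S_n$ is a finite complex, and it is
empty for $n\ll0$.

The definitions give $\chi(E_i)=1$ and
\begin{equation}\label{eq:add}
\chi(x+y)=\chi(x)+\chi(y)-(x,y),\qquad \chi_h(x)=\chi(x+s_h)-\chi(s_h).
\end{equation}
Therefore
\begin{equation}\label{eq:Delta}
\Delta_i(l):=\chi_h(l+E_i)-\chi_h(l)=1-(l+s_h,E_i).
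\end{equation}
For $l\in L$ this is an integer, and it is \emph{non-increasing in every coordinate $l_j$ with $j\neq i$}.
Finally, if $\varepsilon(J)$ is the number of edges with both ends in $J$, then
\begin{equation}\label{eq:EJ}
\chi(E_J)=|J|-\varepsilon(J).
\end{equation}
As $\Gamma$ is a tree, this is positive for $J\neq\emptyset$.

\section{The stability of the pages}

\subsection{Shrinking a rectangle}
For lattice points $x\leq y$ let $R(x,y)=\{\xi\in L\otimes\R:x\leq\xi\leq y\}$.

\begin{lemma}\label{lem:shrink}
Every rectangle $R(x,y)\subset\frX$ contains a rectangle $R(x',y')$ with $\chi(y'-x')\leq0$, such that
$S_n\cap R(x,y)$ deformation retracts onto $S_n\cap R(x',y')$ for every $n$. If $x=0$, one can take $x'=0$.
\end{lemma}

\begin{proof}
Let $i$ be an index with $x_i<y_i$, and suppose that $\Delta_i(x)\leq0$. By monotonicity, $\Delta_i\leq0$
at all the lattice points of the face $\xi_i=x_i$ of the rectangle. So if a cube $\square$ of this face
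lies in $S_n$, then so does $\square+[0,1]E_i$. Hence $\xi_i\mapsto\max\{\xi_i,x_i+t\}$, $0\leq t\leq1$,
is a deformation retraction of $S_n\cap R(x,y)$ onto $S_n\cap R(x+E_i,y)$.

Symmetrically, suppose that $\Delta_i(y-E_i)\geq0$. Then $\chi_h(l-E_i)\leq\chi_h(l)$ at all the lattice
points $l$ of the face $\xi_i=y_i$, and we can retract onto $S_n\cap R(x,y-E_i)$.

Perform these two moves as long as possible. We end with a rectangle $R(x',y')$; put $z=y'-x'$. For
every $i$ with $z_i>0$ we have $\Delta_i(x')\geq1$ and $\Delta_i(y'-E_i)\leq-1$, so
\[
2\leq\Delta_i(x')-\Delta_i(y'-E_i)=(z,E_i)-E_i^2 .
\]
That is, $(z-Z_K,E_i)\geq0$. Thus $\chi(z)=-\frac12\sum_iz_i\,(z-Z_K,E_i)\leq0$.
Since $\Delta_i(0)=1-(s_h,E_i)\geq1$, a lower corner at $0$ never moves.
\end{proof}

\begin{corollary}\label{cor:large}
$S_n$ is contractible for $n\gg0$.
\end{corollary}

\begin{proof}
Only finitely many $z\in L_{\geq0}$ satisfy $\chi(z)\leq0$, so for large $n$ all the corresponding
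rectangles $R(0,z)$ lie in $S_n$. By the lemma, applied to some $R(0,y)\supset S_n$, the space $S_n$
deformation retracts onto one of them.
\end{proof}

\subsection{Forgetting coordinates}
Let $\overline\cV\subset\cV$, and let $\pr:\frX\to\overline\frX=(\R_{\geq0})^{\overline\cV}$ be the
projection. Give a lattice point $\bar l\in\overline\frX$ the weight
\[
\overline w(\bar l)=\min\{\chi_h(l)\,:\,l\in L_{\geq0},\ \pr(l)=\bar l\,\}.
\]
Let $\overline S_n$ be the union of the cubes of $\overline\frX$ all of whose vertices have weight $\leq n$.
The projection maps cubes onto cubes and does not increase weights, so $\pr(S_n)\subset\overline S_n$.
Assume that $n_i=0$ for $i\notin\overline\cV$. Then \eqref{eq:filt} also defines subcomplexes
$\overline\frX_{-d}\subset\overline\frX$, and $\frX_{-d}=\pr^{-1}(\overline\frX_{-d})$.

\begin{proposition}\label{prop:proj}
Suppose that
\begin{equation}\label{eq:star}
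\chi(z)>0\quad\text{for every non-zero $z\in L_{\geq0}$ with $z_i\leq1$ for all $i\in\overline\cV$.}
\end{equation}
Then $\pr:S_n\to\overline S_n$ is a filtered homotopy equivalence for every $n$.
\end{proposition}

\begin{proof}
For a closed cube $\square\subset\overline S_n$ set $C(\square)=S_n\cap\pr^{-1}(\square)$. By the definition
of $\overline w$, it contains a lattice point over each vertex of $\square$, so it is not empty. Being
bounded, it equals $S_n\cap R(x,y)$ for a rectangle with $\pr(R(x,y))=\square$. Apply
Lemma~\ref{lem:shrink}. The cycle $z=y'-x'$ has $z_i\leq1$ on $\overline\cV$ and $\chi(z)\leq0$, hence
$z=0$ by \eqref{eq:star}. Thus $C(\square)$ is contractible.

The rest is the usual carrier argument. Any map from a sphere to $C(\square)$ extends to the ball. So, by
induction on the dimension of the cubes, we construct a map $\sigma:\overline S_n\to S_n$ with
$\sigma(\square)\subset C(\square)$ for all $\square$. In the same way we construct a homotopy from
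$\sigma\circ\pr$ to the identity of $S_n$ which keeps each cube $\square'\subset S_n$ inside
$C(\pr(\square'))$. The map $\pr\circ\sigma$ sends every cube into itself, so it is joined to the identity
by the linear homotopy. Since $\overline\frX_{-d}$ is a union of closed cubes with preimage $\frX_{-d}$,
all these maps and homotopies preserve the filtrations.
\end{proof}

\subsection{The proof of Theorem \ref{th:A}}
We first recall how the lattice data change under a blow up, cf.\ \cite{N05,N08}. The objects of
$\Gamma_1$ carry the index $1$, and $E_{new}$ is the new base element. Define $\psi^*E_i=E_i+E_{new}$ if
$i$ is adjacent to the new vertex, and $\psi^*E_i=E_i$ otherwise. Then $\psi^*$ preserves the order and
the intersection form, its image is orthogonal to $E_{new}$, and $E_{new}^2=-1$. Hence
\[
L_1=\psi^*L\oplus\Z E_{new},\qquad L_1'=\psi^*L'\oplus\Z E_{new},
\]
which identifies the two groups $H$. The adjunction relations give $Z_{K,1}=\psi^*Z_K-E_{new}$, so
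\begin{equation}\label{eq:blow}
\chi_1(\psi^*x+cE_{new})=\chi(x)+c(c+1)/2 .
\end{equation}
Moreover $s_{h,1}=\psi^*s_h$. Indeed, $\psi^*s_h\in\cS_1'$. If $y=\psi^*x+cE_{new}\in\cS'_1$ has class $h$,
then $c=-(y,E_{new})\geq0$ and $(x,E_i)=(y,\psi^*E_i)\leq0$ for all $i$. Thus $x\geq s_h$ and
$y\geq\psi^*s_h$. By \eqref{eq:add}, it follows that \eqref{eq:blow} also holds with $\chi_{h,1},\chi_h$ in
place of $\chi_1,\chi$.

Now apply Proposition~\ref{prop:proj} to $\Gamma_1$, taking for $\overline\cV$ the old vertices. The lattice
points over $l\in L_{\geq0}$ have the form $\psi^*l+cE_{new}$, and the effective cycle $\psi^*l$ has the
least weight among them. Hence $\overline w=\chi_h$, and $\overline S_n$ is $S_n(\Gamma)$ with its own
filtration. A cycle $z$ as in \eqref{eq:star} has the form $\psi^*E_J+cE_{new}$, where $J\neq\emptyset$ or
$c>0$. In either case $\chi_1(z)=\chi(E_J)+c(c+1)/2>0$ by \eqref{eq:EJ}. So $\pr$ is a filtered homotopy
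equivalence, and it induces isomorphisms on all the pages $E^k$, $k\geq1$. It is the same map for every $n$,
so these isomorphisms commute with $U$. \qed

\begin{remark}[The Filtered Reduction Theorem]
Suppose that $\overline\cV$ is a set of bad vertices: decreasing the numbers $E_i^2$, $i\in\overline\cV$,
gives a rational graph. By Artin's criterion \cite{Ar}, this means that $\chi(z)>0$ for all $z>0$ on the
modified graph. The number $E_i^2$ enters $\chi(z)$ only through the term $-E_i^2\,z_i(z_i-1)/2$, which
vanishes for $z_i\in\{0,1\}$. So \eqref{eq:star} holds for $\Gamma$. Proposition~\ref{prop:proj} then gives
the Reduction Theorem of \cite{LN} and its filtered version \cite[Th.~4.5.3]{N23}. (In these papers the
reduced weight is written as $\chi_h(x_h(\bar l))$ for a certain cycle $x_h(\bar l)$. This equals
$\overline w(\bar l)$, because $x_h(\bar l)$ is effective and minimizes $\chi_h$ among the cycles over
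$\bar l$ \cite[\S\S3.1--3.2]{LN}.) The proof of the proposition respects every subcomplex of
$\overline\frX$, so it covers the multi-filtrations of \cite[\S4.4]{N23} too.
\end{remark}

\section{The page $E^\infty$}

\subsection{Minima on hyperplanes}
For $d\in e\Z$ set $\mu(d)=\min\{\chi_h(l):l\in L,\ \deg l=d\}$, and call a cycle attaining it a
\emph{minimizer of degree $d$}. For every $l\in L$,
\[
\deg(l+\ts)=\deg l+ep,\qquad \chi_h(l+\ts)=\chi_h(l)+\chi_h(\ts)+N\deg l .
\]
So translation by $\ts$ is a bijection from the cycles of degree $d$ to those of degree $d+ep$, and it changes
$\chi_h$ by a constant. Hence it takes minimizers to minimizers, and
\begin{equation}\label{eq:mu}
\mu(d+ep)=\mu(d)+\chi_h(\ts)+Nd .
\end{equation}
By \eqref{eq:mu}, the difference $\mu(d+e)-\mu(d)$ grows by $Ne$ when $d$ grows by $ep$. Also, all the
coordinates of $\ts$ are positive. Treating the $p$ classes of $e\Z$ modulo $ep$ separately, we get
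\begin{equation}\label{eq:event}
\text{for $d\gg0$, \ $\mu(d)<\mu(d+e)$ \ and there is an effective minimizer of degree $d$.}
\end{equation}

\subsection{The proof of Theorem \ref{th:B}}
Take $d_0$ so large that \eqref{eq:event} holds for $d\geq d_0$, and that $S_n$ is contractible for
$n\geq\mu(d_0)$ (Corollary~\ref{cor:large}). Then $n_0=\mu(d_0)$. The spaces $S_n$ with $n<n_0$ contribute
finitely many monomials.

For $n\geq n_0$ there is a unique $d\geq d_0$ in $e\Z$ with $\mu(d)\leq n<\mu(d+e)$. By \eqref{eq:event},
$d$ is the largest degree of a lattice point of $S_n$. So $S_n\cap\frX_{-d}\neq\emptyset$ and
$S_n\cap\frX_{-d-1}=\emptyset$. As $H_*(S_n,\Z)=H_0(S_n,\Z)=\Z$, the contribution of $S_n$ to
$PE_{h,\infty}$ is $T^dQ^n$. With $d$ running over $d_0+e\Z_{\geq0}$, the sum of these contributions is
\[
\sum_dT^d\,\frac{Q^{\mu(d)}-Q^{\mu(d+e)}}{1-Q}
=\frac1{1-Q}\Big[\,T^{d_0}Q^{n_0}+(T^e-1)\sum_dT^dQ^{\mu(d+e)}\Big].
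\]
For $0\leq q<p$ let $l_q$ be an effective minimizer of degree $d_0+e(q+1)$. If $d=d_0+eq+emp$, then
$l_q+m\ts$ is a minimizer of degree $d+e$. Hence
\[
\mu(d+e)=\chi_h(l_q+m\ts)=\chi_h(l_q)-(m\ts,\,m\ts+k_h+2l_q)/2 .
\]
Substituting this gives the formula. \qed

\begin{example}
Take the graph $A_2$ with $h=0$ and $s=E_1^*$. Then $N=3$, $\ts=2E_1+E_2$, $e=1$ and $p=2$. Here $\mu(0)=0$,
$\mu(1)=1$ and $\mu(d+2)=\mu(d)+3d+3$. Thus $\mu(d)=\lceil3d^2/4\rceil$, as found in \cite[\S5.5]{N23}.
\end{example}

\section{The page $E^1$}

\subsection{A product formula}
For $a\in\Z^{\cV}$ and $I,J\subset\cV$ define
\[
f_a(J)=\sum_{j\in J}(a_j+1)-\varepsilon(J),\qquad g_a(I)=\max_{J\subset I}f_a(J),\qquad
P_\Gamma(a)=\sum_{I\subset\cV}(-1)^{|I|}Q^{g_a(I)} .
\]
These depend only on the underlying tree. We identify $a$ with $l'=\sum_ia_iE_i^*\in L'$. Then
\eqref{eq:add} and \eqref{eq:EJ} give
\begin{equation}\label{eq:f}
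f_a(J)=\chi(l'+E_J)-\chi(l').
\end{equation}
Take variables $\{t_i\}_{i\in\cV}$, write $t^{l'}=t^a=\prod_it_i^{a_i}$, and set $t_{i_0^+}:=1$.

\begin{proposition}\label{prop:prod}
For every rooted tree,
\begin{equation}\label{eq:prod}
\sum_{a\in\Z^{\cV}}P_\Gamma(a)\,t^a=\prod_{i\in\cV}\Big(\frac1{1-t_i}-\frac{Q\,t_{i^+}}{1-Q\,t_i}\Big),
\end{equation}
where the right hand side is expanded at $t=0$. In particular, $P_\Gamma$ vanishes outside $\cS'$.
\end{proposition}

\begin{proof}
We use induction on $|\cV|$; for the empty tree both sides are $1$. Let $v$ be a vertex farthest from the
root, let $\Gamma'=\Gamma\setminus v$, and let $a'$ be the restriction of $a$ to $\Gamma'$. Let $\delta$ be
the unit vector at $v^+$, with $\delta=0$ if $v=i_0$. The only possible neighbour of $v$ is $v^+$, so for
$J\not\ni v$
\[
f_a(J\cup\{v\})=a_v+1+f_{a'-\delta}(J).
\]
Thus adding $v$ to $J$ changes $f_a$ by $a_v$ or by $a_v+1$.

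Let $I\not\ni v$. If $a_v<0$, adding $v$ never increases $f_a$. Then $g_a(I\cup\{v\})=g_a(I)$, and
$P_\Gamma(a)=0$. If $a_v\geq0$, adding $v$ never decreases $f_a$. Then
$g_a(I\cup\{v\})=a_v+1+g_{a'-\delta}(I)$, and
\[
P_\Gamma(a)=P_{\Gamma'}(a')-Q^{a_v+1}P_{\Gamma'}(a'-\delta).
\]
Multiply by $t^a$, and sum over all $a'$ and all $a_v\geq0$. We get the series of $\Gamma'$ times the factor
of \eqref{eq:prod} indexed by $v$.
\end{proof}

\subsection{The proof of Theorem \ref{th:C}}
The cellular chain complex of the pair $(S_n\cap\frX_{-d},S_n\cap\frX_{-d-1})$ has as basis the cubes $(l,I)$
with $l\geq0$, $\deg l=d$ and $w_h(l,I)\leq n$. Taking Euler characteristics and summing over $d$ and $n$,
\[
(1-Q)\,PE_{h,1}(T,Q,-1)=\sum_{l\in L_{\geq0}}T^{\deg l}\sum_{I\subset\cV}(-1)^{|I|}Q^{w_h(l,I)} .
\]
For $l'=l+s_h$, \eqref{eq:add} and \eqref{eq:f} give $w_h(l,I)+\chi(s_h)=\chi(l')+g_a(I)$. The disjoint sets
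$s_h+L_{\geq0}$ cover $\cS'$, and $P_\Gamma$ vanishes outside $\cS'$. So the left hand side of the theorem is
$\sum_{l'\in\cS'}P_\Gamma(l')\,T^{\deg l'}Q^{\chi(l')}[l']$. This is the image of \eqref{eq:prod} under the
termwise $\Z[Q]$--linear substitution
\begin{equation}\label{eq:subst}
t^{l'}\longmapsto T^{\deg l'}Q^{\chi(l')}[l'],
\end{equation}
which is well defined because $\chi$ has finite sublevel sets.

Expand the product in \eqref{eq:prod}, letting $I$ be the set of factors in which the second term is chosen.
We get
\[
\sum_{I\subset\cV}(-1)^{|I|}\sum_{A\in\cS'}Q^{|I|-(A,E_I)}\ t^{\,r_I+A}.
\]
Every edge is $\{i,i^+\}$ for exactly one $i\neq i_0$, hence $-(r_I,E_I)=\varepsilon(I)$. By \eqref{eq:EJ},
the exponent of $Q$ above equals $\chi(E_I)-(r_I+A,E_I)$. By \eqref{eq:add}, the substitution
\eqref{eq:subst} turns it into
\[
\chi(r_I+A+E_I)=\chi(r_I+E_I)-(A,A+k_I)/2 .
\]
This gives the right hand side of the theorem. \qed

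\begin{remark}\label{rem:form}
In \cite[Th.~7.2.7]{N23} the theta series are indexed by pairs $(\pi,I)$, where the shifted quadrant $\pi$
does not depend on $I$. This longer form follows from ours. The $I$--th term of Theorem~\ref{th:C} is the sum
of $(-1)^{|I|}T^{\deg l'}Q^{\chi(l'+E_I)}[l']$ over $l'\in r_I+\cS'$. Cut $\cS'$ into finitely many shifted
quadrants $\pi$ according to the values of $\min\{a_i,|\cV|\}$, $i\in\cV$, and let $r_\pi$ be the corner of
$\pi$. Each $\pi$ is contained in $r_I+\cS'$ or is disjoint from it. In the first case the sum over $\pi$ is a
theta series as in the theorem, with $r_\pi$ in place of $r_I$ and with $A\in\pi-r_\pi$. The sets $I$ of the
second case come in pairs differing by $i_0$, and they can be assigned equal series, which cancel.
\end{remark}

\begin{example}
Let $\Gamma$ be a chain of three vertices, and let $a=0$. Then $g_a(I)=2$ if $I$ contains both ends, and
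$g_a(I)=1$ for the other non-empty $I$. Since $f_a(\cV)=1$, the weight of the full cube is not attained at its
top vertex. We get $P_\Gamma(0)=1-3Q+(2Q+Q^2)-Q^2=1-Q$, which is the constant term of \eqref{eq:prod}.
\end{example}

\begin{remark}\label{rem:nagy}
Divided by $1-Q$, the product \eqref{eq:prod} can be written without a root:
\[
\prod_{\text{edges }\{i,j\}}(1-Qt_i-Qt_j+Qt_it_j)\Big/\prod_{i\in\cV}(1-t_i)(1-Qt_i).
\]
At $Q=1$ this is $\prod_i(1-t_i)^{\kappa_i-2}$, where $\kappa_i$ is the valency, and we recover the identity
of \cite[\S2.3]{N11}. For general $Q$ it is the product formula \cite[\S2.7]{NN} for the motivic series
$\mathcal Z(\mathbb L,\mathbf t)$ of the topological subspace arrangements, evaluated at $\mathbb L=Q^{-1}$
and $\mathbf t^{E_i^*}=Qt_i$. So the coefficients of $\mathcal Z(Q^{-1},\mathbf t)$ agree, up to explicit
powers of $Q$, with those of the motivic series defined by cube weights in \cite[\S4.1]{N23}. The comparison
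of these two series was postponed there.
\end{remark}

\end{document}
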